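\documentclass{siamltex}

\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\eps}{\varepsilon}
\newcommand{\prob}[1]{\mathbb{P}\left\{#1\right\}}

\title{A First Passage Proof of the Optimal Inequalities for Bounded Symmetric Random Walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $S_n$ be a sum of $n$ independent symmetric random variables with values in $[-1,1]$. Dzindzalieta, Ju\v{s}kevi\v{c}ius and \v{S}ileikis found the largest possible values of $\prob{S_n\geq x}$ and $\prob{S_n=x}$ for every $x>0$. We give a short proof of both results. We order the summands by size and condition on the time at which the simple random walk formed by their signs first reaches a suitable level. The proof is self-contained, and it needs neither induction nor the intersection theorems of Katona and Milner.
\end{abstract}

\section{Introduction}

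Let $X_1,\dots,X_n$ be independent symmetric random variables with $|X_i|\leq 1$, and put $S_n=X_1+\dots+X_n$. Let $\eps_1,\eps_2,\dots$ be independent uniform random signs, and let $W_j=\eps_1+\dots+\eps_j$ be the simple random walk, with $W_0=0$.

Hoeffding's inequality \cite{hoeffding} bounds $\prob{S_n\geq x}$ by $\exp\{-x^2/2n\}$ for $x>0$, but this value is not attained. The exact bound was found by Dzindzalieta, Ju\v{s}kevi\v{c}ius and \v{S}ileikis \cite{djs}. To state it, we fix $x>0$ and write throughout
\[
k=\lceil x\rceil,\qquad
N=\begin{cases}
n, & \text{if } n+k \text{ is even},\\
n-1, & \text{if } n+k \text{ is odd}.
\end{cases}
\]
Thus $N$ is the largest integer not exceeding $n$ that has the parity of $k$.

\begin{theorem}[\cite{djs}]\label{tail}
We have $\prob{S_n\geq x}\leq\prob{W_N\geq x}$.
\end{theorem}

The same paper settles the corresponding question for a single point.

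\begin{theorem}[\cite{djs}]\label{point}
We have $\prob{S_n=x}\leq\prob{W_m=k}$, where $m=\min\{N,k^2\}$.
\end{theorem}

The sums $W_N$ and $\frac{x}{k}W_m$, padded with zero summands, show that neither bound can be lowered.

Each theorem is proved twice in \cite{djs}. The inductive proof of Theorem \ref{tail} is already short. It treats $x\leq1$ separately, rescales the sum so that its largest coefficient is $1$, and carries the parity through a recursion in $n$ and $x$. The inductive proof of Theorem \ref{point} is considerably longer: it starts from the Littlewood--Offord bound of Erd\H{o}s \cite{erdos} and runs a further induction with several cases. The other two proofs rely on the theorems of Katona \cite{katona} and Milner \cite{milner} on intersecting families. The later work on point probabilities in \cite{dj,lx} also rests on Milner's theorem.

We obtain both theorems from one observation (\S\ref{proofs}). If the summands are listed in order of decreasing size, then their sum never exceeds the running maximum of the walk formed by their signs. We stop this walk at level $k-1$ for Theorem \ref{tail} and at level $k$ for Theorem \ref{point}, and compare the two sides of the inequality conditionally on the stopping time. The first theorem then reduces to the fact that a symmetric random variable is positive with probability at most $1/2$. The second reduces to Erd\H{o}s's bound, whose short proof we include.

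The ingredients are classical. The observation is Abel's inequality. Combined with L\'evy's maximal inequality, it gives the usual proof of Kwapie\'n's contraction inequality (see \cite{sztencel,kw}), which in the present setting yields $\prob{S_n\geq x}\leq 2\,\prob{W_n\geq x}$. Its combinatorial counterpart is Frankl's random walk method \cite{frankl} (see also \cite[\S2]{fw}), which is based on the fact that the walk of each member of a shifted $k$-intersecting family reaches level $k$. Stopping a walk and using the symmetry of what remains is the idea behind the reflection principle, and it was applied to sums with ordered weights by Ben-Tal, Nemirovski and Roos \cite{bnr}. What we have not found in earlier work is the conditional comparison, at a passage time of the \emph{unweighted} walk, which gives the exact bounds. We do not treat the extension to odd Lipschitz functions in \cite[\S4]{djs}, which is a separate result derived from Kleitman's diameter theorem.

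\section{Proofs by conditioning on a passage time}\label{proofs}

Take the signs $\eps_i$ independent of the $X_i$. By symmetry, $S_n$ has the same distribution as $|X_1|\eps_1+\dots+|X_n|\eps_n$. After conditioning on the values $|X_i|$ and relabelling, it is therefore enough, as in \cite{djs}, to consider fixed coefficients. From now on
\[
S_j=a_1\eps_1+\dots+a_j\eps_j\quad(0\leq j\leq n),
\qquad 1\geq a_1\geq\dots\geq a_n\geq0,
\]
and $S_j$ and $W_j$ are built from the same signs.

\begin{lemma}[Abel]\label{abel}
For $0\leq j\leq n$ we have $S_j\leq\max\{W_0,\dots,W_j\}$.
\end{lemma}

{\em Proof}. Put $a_0=1$. Summation by parts expresses $S_j$ as a convex combination of $W_0,\dots,W_j$:
\[
S_j=\sum_{i=0}^{j-1}(a_i-a_{i+1})W_i+a_jW_j. \qquad\endproof
\]

For an integer $h\geq0$, let $\tau_h$ be the first time $j\geq 0$ at which $W_j=h$. The walk does not exceed $h$ up to time $\tau_h$, and $\tau_h$ has the parity of $h$. The event $\{\tau_h=t\}$ depends only on $\eps_1,\dots,\eps_t$. We condition on it only when it has positive probability.

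\medskip
{\em Proof of Theorem \ref{tail}}. Let $\tau=\tau_{k-1}$. If $\tau\geq n$, then $S_n\leq k-1<x$ by Lemma \ref{abel}. If $\tau=t<n$, then the lemma gives $S_t\leq k-1=W_t$, and hence
\begin{align*}
\prob{S_n\geq x\mid\tau=t}&\leq\prob{S_n-S_t>0}\leq\tfrac12\\
&=\prob{W_N-W_t>0}=\prob{W_N\geq x\mid\tau=t}.
\end{align*}
Here we used that $S_n-S_t$ is symmetric, and that $W_N-W_t$ is symmetric and never zero, since $t\leq N$ and $N-t$ is odd. Multiply by $\prob{\tau=t}$ and sum over $t<n$. \qquad\endproof

\medskip
For Theorem \ref{point} the bound $1/2$ is replaced by the following inequality of Erd\H{o}s \cite{erdos}. The proof is Lubell's chain argument \cite{lubell}.

\begin{lemma}[Erd\H{o}s]\label{elo}
If $d\geq0$, $b_1,\dots,b_d>0$ and $y\in\mathbb{R}$, then
\[
\prob{b_1\eps_1+\dots+b_d\eps_d=y}\leq 2^{-d}\binom{d}{\lfloor d/2\rfloor}.
\]
\end{lemma}

{\em Proof}. Start with $d$ minus signs and change them to plus signs one at a time, in a uniformly random order. The weighted sum strictly increases, so we visit at most one sign vector whose weighted sum is $y$. A given vector with $j$ plus signs is visited with probability $1/\binom{d}{j}\geq1/\binom{d}{\lfloor d/2\rfloor}$. Hence at most $\binom{d}{\lfloor d/2\rfloor}$ vectors have weighted sum $y$. \qquad\endproof

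\medskip
{\em Proof of Theorem \ref{point}}. Let $r$ be the number of nonzero coefficients, so that $S_n=S_r$. We may assume that $r\geq k$, since otherwise $S_n\leq k-1<x$. Let $L$ be the largest integer not exceeding $r$ that has the parity of $k$. Then $k\leq L\leq N$.

Let $\tau=\tau_k$. If $S_r=x>k-1$, then $\tau\leq r$ by Lemma \ref{abel}, and so $\tau\leq L$ by parity. Given $\tau=t\leq L$, fix all signs other than $\eps_{t+1},\dots,\eps_L$. The equation $S_n=x$ then prescribes the value of $a_{t+1}\eps_{t+1}+\dots+a_L\eps_L$. These coefficients are positive and their number is even, so Lemma \ref{elo} gives
\[
\prob{S_n=x\mid\tau=t}\leq\prob{W_L-W_t=0}=\prob{W_L=k\mid\tau=t}.
\]
Multiplying by $\prob{\tau=t}$ and summing over $t\leq L$, we get $\prob{S_n=x}\leq\prob{W_L=k}$.

Finally, as in \cite{djs}, we maximize over $L$. For $j=k+2,k+4,\dots$ the ratio
\[
\frac{\prob{W_j=k}}{\prob{W_{j-2}=k}}=\frac{j^2-j}{j^2-k^2}
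\]
is at least $1$ exactly when $j\leq k^2$. Since $k^2$ has the parity of $k$, the largest value of $\prob{W_L=k}$ over $L=k,k+2,\dots,N$ is taken at $L=\min\{N,k^2\}$. \qquad\endproof

\medskip
{\em Remark}. Suppose that all $a_i$ are positive. Given $\tau_k=t\leq n$, we can then apply Lemma \ref{elo} to all $n-t$ remaining signs. The resulting bound equals $\prob{W_n-W_t\in\{0,1\}}$, and summing over $t$ gives
\[
\prob{S_n=x}\leq\prob{W_n\in\{k,k+1\}}.
\]
This is the sharper estimate for nonzero coefficients that is deduced from Milner's theorem in \cite{djs,dj} and used in \cite{lx}.

\end{document}
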